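\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hw}{\hat{w}}
\newcommand{\hG}{\hat{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{Restricted Shortest Paths in Polylogarithmic Depth and Near-Linear Work, and Parallel Length-Bounded Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

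\begin{abstract}
In the restricted shortest path problem every edge has a length and a delay, and one seeks a shortest path among those that obey a delay bound. Ashvinkumar recently gave a near-linear time algorithm that approximates both criteria within $1+\eps$. That algorithm is sequential. Ordinary shortest paths in undirected graphs can be approximated with near-linear work and polylogarithmic depth, but no such result was known in the presence of a side constraint, even a bound on the number of hops.

We close this gap. For any constant number of criteria, we reduce the $(1+\eps)$-approximation of all Pareto-optimal paths from a source to $O(1/\eps^2)$ batches of ordinary approximate shortest path computations on the same graph. For undirected graphs this gives a deterministic PRAM algorithm with {\em near-linear work and polylogarithmic depth}, a deterministic CONGEST algorithm with $\tO(\sqrt n+D)$ rounds, and a semi-streaming algorithm with polylogarithmically many passes. It also gives sparse hopsets with constant hopbound that preserve all the criteria simultaneously.

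We also reduce maximum $L$-length-bounded flow in undirected graphs, with a loss of $1+\eps$ in value and in length, to approximate undirected minimum-cost flow. The resulting algorithm has almost-linear work and subpolynomial depth. Previous parallel approximation schemes had depth polynomial in $L$.
\end{abstract}

\section{Introduction}

\subsection{Restricted Shortest Paths, Setting and Main Results}

Let $G=(V,E)$ be a graph with $n$ vertices and $m$ edges, in which every edge $e$ carries a vector $w(e)$ of $d$ nonnegative weights. The number $d$ of {\em criteria} is a constant, and the weight $w(P)$ of a walk $P$ is the sum of the vectors of its edges. Fix a source $s$. An {\em $\eps$-Pareto set} for a vertex $v$ is a set $Z(v)$ of weight vectors of $s$-$v$ walks, such that for every $s$-$v$ path $P$ some $z\in Z(v)$ satisfies $z\le(1+\eps)\,w(P)$ in every coordinate \cite{War87,PY00}.

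The best known special case is the {\em restricted shortest path} problem (henceforth, RSP). Here $d=2$, the criteria are called length and delay, and the goal is a shortest path among those of delay at most $C$. The problem is NP-hard. A {\em $(1+\eps,1+\eps)$-approximation} is a path with delay at most $(1+\eps)C$ and length at most $1+\eps$ times the optimum. It is obtained from an $\eps$-Pareto set by taking the shortest member of delay at most $(1+\eps)C$. If all delays equal 1, RSP is the problem of computing hop-limited distances.

The classical approximation schemes for RSP use rounding and dynamic programming, and the fastest of them need about $mn$ time \cite{War87,Has92,LR01,GRKL01}. Bernstein \cite{Ber12} computed a $(1+\eps,1+\eps)$-approximation in undirected graphs in $m^{1+o(1)}$ time. Ashvinkumar, Bernstein and Karczmarz \cite{ABK25} went below $mn$ in directed graphs, and very recently Ashvinkumar \cite{Ash26} achieved deterministic near-linear time for every constant $d$.

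These are all sequential algorithms. For a single criterion in undirected graphs, the parallel problem is well understood too. A line of work that began with Cohen \cite{Coh00} led to $(1+\eps)$-approximate single-source shortest paths (henceforth, SSSP) with near-linear work and polylogarithmic depth \cite{Li20,ASZ20,RGHZL22}, and there are analogous distributed and streaming algorithms \cite{BFKL21,RGHZL22,AHS25}. For two criteria, polylogarithmic depth can be reached by repeated squaring with cubic work. We know of no earlier approximation scheme that combines near-linear work with sublinear depth.

In this paper we show that additional criteria cost only a polylogarithmic factor in all these models. Our main result, Theorem \ref{thm:reduction}, is a deterministic black-box reduction. It computes $\eps$-Pareto sets for all vertices in $O(1/\eps^2)$ phases. A phase consists of one exchange of information between neighbors, followed by
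\[
O\!\left(\eps^{-(3d-1)}\log^d n\right)
\]
independent computations of a $(1+\Theta(\eps))$-approximate shortest path tree. Each of them is on $G$ itself, with scalar weights and one added source vertex. In particular, if $G$ is undirected, then so are all the instances.

\subsection{Parallel, Distributed and Streaming Models}

Throughout, $\tO(\cdot)$ hides factors polynomial in $\log n$ and $1/\eps$, and weights are polynomially bounded integers.

In the PRAM model we compute $\eps$-Pareto sets in undirected graphs deterministically, with $\tO(m)$ work and $\tO(1)$ depth (Theorem \ref{thm:pram}). For $\eps\ge 1/\polylog(n)$ both bounds are optimal up to polylogarithmic factors. In directed graphs we inherit the depth of parallel SSSP. Table \ref{tab:pram} lists the bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Graphs & Work & Depth\\
\hline
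Bellman-Ford (hop bound $h$ only, exact) & directed & $O(mh)$ & $\tO(h)$\\
Repeated squaring with rounding & directed & $\tO(n^3+m)$ & $\tO(1)$\\
\cite{Ber12} & undirected & $m^{1+o(1)}$ & sequential\\
\cite{Ash26} & directed & $\tO(m)$ & sequential\\
\hline
{\bf This paper} & undirected & $\tO(m)$ & $\tO(1)$\\
{\bf This paper} & directed & $\tO(m)$ & $n^{1/2+o(1)}$\\
\hline
\end{tabular}
\caption{Algorithms for $(1+\eps,1+\eps)$-approximate RSP, for constant $\eps$.}
\label{tab:pram}
\end{table}

In the CONGEST model, distances limited to $h$ hops can be computed or approximated in $\tO(h)$ rounds (see \cite{Nan14}), which may be linear in $n$. We compute $\eps$-Pareto sets deterministically in $\tO(\sqrt n+D)$ rounds, where $D$ is the hop-diameter of the network (Theorem \ref{thm:congest}). This matches the $\tilde\Omega(\sqrt n+D)$ lower bound that holds already for one criterion \cite{DHK12}. In the streaming model we use $\tO(n)$ space and $\tO(1)$ passes (Theorem \ref{thm:stream}).

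Some slack in the delay is to be expected. An algorithm that meets the delay bound exactly decides whether a distance is at most $C$, and it is a long-standing open problem whether exact distances can be computed with near-linear work and polylogarithmic depth.

\subsection{Hopsets and Length-Bounded Flows}

A {\em $(\beta,\eps)$-Pareto hopset} for $G$ is a set $H$ of additional edges, each carrying the weight vector of some walk in $G$ between its endpoints, with the following property. For every path $P$ in $G$, there is a walk in $G\cup H$ with the same endpoints, at most $\beta$ edges, and weight at most $(1+\eps)\,w(P)$. Shortcut edges with two weights appear in the algorithms of \cite{Ber12,ABK25}, where the number of hops grows with $n$. For one criterion, Elkin and Neiman \cite{EN19} constructed hopsets with $\tO(n^{1+1/\kappa})$ edges whose hopbound $\beta$ is independent of $n$. We show that a union of such hopsets is a Pareto hopset, and so the same holds for any constant number of criteria (Theorem \ref{thm:hopset}).

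The capacitated counterpart of RSP is {\em maximum length-bounded flow}. Here edges have lengths and capacities, and $\OPT(L)$ denotes the largest value of a fractional $s$-$t$ flow all of whose paths have length at most $L$. Haeupler, Hershkowitz and Saranurak \cite{HHS23} gave a parallel approximation scheme with depth $\tO(L^{17})$ on $m$ processors. The multi-commodity version by Haeupler, Jiang, Long, Saranurak and Wang \cite{HJLSW25} also depends polynomially on $L$. Two other tools in \cite{HJLSW25} avoid this dependence, but neither gives an approximation scheme for the problem. Their flow shortcuts preserve lengths within $1+\eps$ but lose $n^{o(1)}$ in congestion, and their minimum-cost flow algorithm controls only the {\em average} length of a flow path.

For undirected graphs and $\eps\ge1/\polylog(n)$, we compute a flow of value at least $(1-\eps)\OPT(L)$ on paths of length at most $(1+\eps)L$, with $m^{1+o(1)}$ work and $n^{o(1)}$ depth (Theorem \ref{thm:flow}). Thus the polynomial dependence on $L$ disappears. In exchange, and unlike \cite{HHS23}, we need undirected edges and the length slack, and we describe the flow by a Markov chain that samples its paths, instead of listing them. Removing either of the first two restrictions would solve directed reachability or exact distances, respectively, within the same resources.

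\subsection{Overview of Techniques}

The classical dynamic program rounds the delay after every edge. A path may have $n-1$ edges, so it needs about $n/\eps$ delay values. The algorithms of \cite{Ber12,ABK25} use shortcuts and graph decompositions to limit the accumulation of rounding errors. Ashvinkumar \cite{Ash26} measures each criterion by a Poisson clock with $O(1/\eps^2)$ ticks, and minimizes the probability that a clock runs out. This is done by a Dijkstra-like procedure, in which the cost of an edge depends on the value just computed at its endpoint. So it is not a call to a shortest path routine with fixed weights.

An SSSP routine can minimize a weighted sum $\lambda\cdot w(P)$ of the criteria. By itself this is insufficient, as it finds only the convex hull of the Pareto set. We therefore change $\lambda$ along the path. Cut an unknown target path into $O(1/\eps^2)$ short segments separated by single edges, as in the analysis of hopsets \cite{Coh00,EN19}. Suppose that we have reached the start of a segment, having overspent in some criteria. We cross the segment by a path that is nearly shortest under a weighted sum that emphasizes these criteria. This is the strategy of Blackwell's approachability theorem \cite{Bla56}, with the exponential potential used for packing problems \cite{PST95}. To first order the potential does not grow, and the second-order terms sum to $O(\eps)$.

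The algorithm knows neither the segments nor the overspending. It tries all vectors $\lambda$ from a small net, and it lets all partial paths with nearly equal weight vectors share one SSSP computation. The path returned for the end of a segment may then extend a different partial path, which ends at a different vertex. This does no harm, because the potential depends only on weight vectors.

For flows we stack $\poly(1/\eps)$ copies of the graph, and view the layer as a coarse clock, in the spirit of condensed time-expanded networks \cite{FS07} and of the random clocks of \cite{Ash26}. The layered graph is undirected, and nothing forces an individual path to advance its clock. We only ask that at each node the flow advance the clock about as much as it travels, {\em on average}. A martingale argument shows that the random walk along such a flow is then usually short. The condition is expressed by a single convex function. We minimize it by the Frank-Wolfe method \cite{FW56} on an entropy-smoothed dual \cite{Nes05}, so that each step is a convex-cost flow problem that has to be solved only approximately. Related uses of entropy regularization for multi-commodity flows appear in \cite{She17,CGS25}.

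\section{Preliminaries}

Graphs may have parallel edges, and we assume $n-1\le m\le\poly(n)$. Paths are simple, while walks need not be. Weights are nonnegative integers bounded by $W=\poly(n)$, and $1/\poly(n)\le\eps<1$. Hidden constants, and the exponents hidden in $\tO(\cdot)$, may depend on $d$. Inequalities between vectors are coordinatewise, $\one$ is the all-ones vector, and $a^+=\max\{a,0\}$. We write whp for probability $1-1/\poly(n)$.

The input of a {\em $\xi$-exploration} consists of scalar edge weights $\omega$, a set $S\subseteq V$ of sources, and an offset $o(r)$ for each $r\in S$. Weights and offsets are positive, and are polynomially bounded integers after a common scaling. The output is a rooted forest in $G$ whose roots lie in $S$. It contains every vertex $v$ reachable from $S$, and the forest path $T_v$ from the root $r_v$ to $v$ satisfies
\begin{equation}
\label{eq:explore}
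o(r_v)+\omega(T_v)~\le~(1+\xi)\min_{r\in S}\{o(r)+\mathrm{dist}_\omega(r,v)\}~.
\end{equation}
This is the same as a $(1+\xi)$-approximate shortest path tree from a new vertex, which is joined to each $r\in S$ by an edge of weight $o(r)$.

We use the following known results.

\begin{theorem}
\label{thm:sssp}
For polynomially bounded positive integer weights and $0<\xi\le1$, a $(1+\xi)$-approximate shortest path tree of an undirected graph can be computed as follows.
\begin{enumerate}
\item Deterministically on a PRAM, with $m\cdot\poly(\log n,1/\xi)$ work and $\poly(\log n,1/\xi)$ depth \cite[Theorem 1.1]{RGHZL22}.
\item Deterministically in $(\sqrt n+D)\cdot\poly(\log n,1/\xi)$ rounds of the CONGEST model. This holds also for an approximate shortest path forest from a set of sources \cite[Theorem 1.2]{RGHZL22}.
\item Whp in $\poly(\log n,1/\xi)$ passes over a stream of the edges, with $n\cdot\poly(\log n,1/\xi)$ space \cite{BFKL21,AHS25}.
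\end{enumerate}
In a directed graph, a shortest path tree can be computed whp with $m\cdot\polylog(n)$ work and depth at most $n^{1/2+o(1)}$; see \cite[Theorem 3]{ABPS26}.
\end{theorem}

For a graph with scalar weights, a {\em $(\beta,\xi)$-hopset} is a set of weighted edges whose addition decreases no distance, and gives every connected pair a path with at most $\beta$ edges and weight at most $1+\xi$ times its distance.

\begin{theorem}[\cite{EN19}]
\label{thm:en}
For $3\le\kappa\le(\log n)/4$ and $0<\xi<1/2$, every undirected $n$-vertex graph with positive weights has a $(\beta,\xi)$-hopset with $O(n^{1+1/\kappa}\log n)$ edges, where $\beta=O((\log\kappa)/\xi)^{\log\kappa+O(1)}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{HJLSW25}}]
\label{thm:mcf}
Consider an undirected graph with polynomially bounded nonnegative integer capacities and costs, vertices $s,t$, a cost budget, and a parameter $1/\polylog(n)<\chi<1$. A randomized PRAM algorithm with $m^{1+o(1)}$ work and $n^{o(1)}$ depth finds whp an $s$-$t$ flow that respects the capacities and the budget, and whose value is within a factor $1+\chi$ of the largest value of such a flow.
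\end{theorem}

\section{Approximate Pareto Sets}
\label{sec:pareto}

The reduction in this section applies to both directed and undirected graphs. Set
\begin{equation}
\label{eq:params}
\gamma=\frac1{\lceil4/\eps\rceil},\qquad
\sigma=\frac{\gamma}{8d},\qquad
\eta=\frac{\gamma}{32d^2},\qquad
\xi=\frac{\gamma}{64d},\qquad
\delta=\frac{\sigma\eta}{8},\qquad
K=\frac{2d}{\delta}~.
\end{equation}
The first five numbers are reciprocals of integers. Here $\delta=\Theta(\eps^2)$ will bound the weight of a segment, and $K=O(1/\eps^2)$ will be the number of phases.

\subsection{Steering by Weighted Sums}

A vector $y\in\mathbb R^d$ will record by how much we have overspent in each criterion. Define
\[
\Phi(y)=\sigma\ln\sum_{i=1}^d e^{y_i/\sigma},\qquad
p_i(y)=\frac{e^{y_i/\sigma}}{\sum_{l}e^{y_l/\sigma}},\qquad
\lambda_i(y)=\eta\left\lceil\frac{p_i(y)}{\eta}\right\rceil~.
\]
Note that $\Phi(y)\ge\max_iy_i$. The vector $\lambda(y)$ always lies in the set of {\em directions}
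\[
\Lambda=\{\lambda\in\{\eta,2\eta,3\eta,\ldots\}^d~:~1\le\|\lambda\|_1\le1+d\eta\}~,
\]
and $|\Lambda|=O(\eps^{-(d-1)})$. In the next lemma, $a_j$ is a step that we would like to take, and $b_j$ is a substitute that is nearly as good under one weighted sum.

\begin{lemma}
\label{lm:steer}
Let $k\le K$, $y_0=0$, and $y_j=y_{j-1}+b_j-a_j$ for $1\le j\le k$. Suppose that the vectors $a_j,b_j\in\mathbb R^d$ satisfy
\begin{equation}
\label{eq:steer}
0\le a_j\le2\delta\one,\qquad b_j\ge0,\qquad
\lambda(y_{j-1})\cdot b_j\le(1+\xi)\,\lambda(y_{j-1})\cdot a_j~.
\end{equation}
Then $y_k\le\gamma\one$.
\end{lemma}

\begin{proof}
Fix a step $j$, and abbreviate $a=a_j$, $b=b_j$, $h=b-a$, $p=p(y_{j-1})$ and $\lambda=\lambda(y_{j-1})$. The subscript $i$ denotes a coordinate. Since $\|\lambda\|_1\le2$, we have $\lambda\cdot a\le4\delta$, and so $p\cdot b\le\lambda\cdot b\le8\delta$. Every coordinate of $\lambda$ is at least $\eta$. Hence $h_i\le b_i\le8\delta/\eta=\sigma$ for all $i$. Using $e^t\le1+t+t^2$ for $t\le1$, and $\ln(1+t)\le t$, we get
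\[
\Phi(y_j)-\Phi(y_{j-1})~=~\sigma\ln\sum_ip_ie^{h_i/\sigma}~\le~p\cdot h+\frac1\sigma\sum_ip_ih_i^2~.
\]
As $p\le\lambda\le p+\eta\one$, the first term satisfies
\[
p\cdot h~\le~\lambda\cdot b-\lambda\cdot a+\eta\|a\|_1~\le~4\delta\xi+2d\delta\eta~.
\]
As $h_i^2\le a_i^2+b_i^2$, we also have $\sum_ip_ih_i^2\le4\delta^2+(p\cdot b)\|b\|_1\le4\delta^2+8\delta\|b\|_1$.

Let $M$ be the largest coordinate of $y_k$. We may assume that $M>0$. Since $\sum_jb_j=\sum_ja_j+y_k$ and $K\delta=2d$, we have $\sum_j\|b_j\|_1\le4d^2+dM$. Summing over all steps, and using $\Phi(0)=\sigma\ln d$, gives
\[
M~\le~\Phi(y_k)~\le~\sigma\ln d+8d\xi+4d^2\eta+\frac\delta\sigma\,(8d+32d^2+8dM)~.
\]
By (\ref{eq:params}), each of the first three terms is at most $\gamma/8$, and $\delta/\sigma=\gamma/(256d^2)$. Thus $M\le3\gamma/8+\gamma/4+M/32$, which implies $M\le\gamma$.
\end{proof}

\subsection{The Reduction}

A {\em scale} is a vector $B$ whose coordinates are powers of 2 between $1$ and $2nW$. There are $O(\log^dn)$ scales, and we process all of them in parallel. The {\em scale of a path} $P$ is the one in which $B_i$ is the smallest power of 2 that is at least $\max\{1,w_i(P)\}$.

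Fix a scale $B$, let $\nu=\delta/n$, and define normalized weights
\[
\hw_i(e)=\min\left\{4,~\nu\left(\left\lfloor\frac{w_i(e)}{\nu B_i}\right\rfloor+1\right)\right\}~.
\]
These are positive multiples of $\nu$. An additive error in $\hw$ translates to a multiplicative error in $w$, as follows.

\begin{claim}
\label{cl:scale}
Let $P$ be a path of scale $B$. Then $\hw(P)\le2\cdot\one$. Moreover, every walk $Q$ with $\hw(Q)\le\hw(P)+\gamma\one$ satisfies $w(Q)\le(1+\eps)\,w(P)$.
\end{claim}

\begin{proof}
We have $\hw_i(P)\le w_i(P)/B_i+n\nu\le w_i(P)/B_i+\gamma\le2$. It follows that $\hw(Q)\le3\cdot\one$, so no weight on $Q$ was truncated to 4. Therefore
\[
w_i(Q)\le B_i\hw_i(Q)\le w_i(P)+2\gamma B_i~.
\]
If $w_i(P)\ge1$, then $B_i<2w_i(P)$, and the right-hand side is at most $(1+\eps)w_i(P)$. Otherwise $B_i=1$, and the integer $w_i(Q)$ is at most $2\gamma<1$, so it is 0.
\end{proof}

\begin{claim}
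\label{cl:segments}
A path $P$ of scale $B$ can be written as $S_1e_1S_2e_2\cdots e_{k-1}S_k$ with $k\le K$, where each $e_j$ is an edge and each $S_j$ is a subpath (possibly a single vertex) with $\hw(S_j)\le\delta\one$.
\end{claim}

\begin{proof}
Let $S_j$ be the longest prefix of the remaining path with $\hw(S_j)\le\delta\one$, and let $e_j$ be the next edge, if there is one. Then $\|\hw(S_je_j)\|_1>\delta$ for every $j<k$. Since $\|\hw(P)\|_1\le2d$, we get $k-1<2d/\delta=K$.
\end{proof}

We now describe the algorithm for the scale $B$. A {\em label} at a vertex $v$ is the vector $\hw(Q)$ of some $s$-$v$ walk $Q$. Together with it we store $w(Q)$, which is updated in the same way and plays no role in the decisions. Let $\cC=\{-\delta,0,\delta,\ldots,3-\delta\}^d$. The {\em cell} of $c\in\cC$ is the cube $c+(0,\delta]^d$. There are $O(\eps^{-2d})$ cells, and they partition $(-\delta,3]^d$.

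Initially $Z_0(s)=\{0\}$, and $Z_0(v)=\emptyset$ for $v\ne s$. Phase $j=1,\ldots,K$ computes sets $Z_j(v)$ of labels in two steps.

In the {\em edge step}, the {\em candidates} of a vertex $v$ are the labels in $Z_{j-1}(v)$, and the labels $z+\hw(e)$ for every edge $e$ from a vertex $u$ to $v$ and every $z\in Z_{j-1}(u)$. For each pair $(c,\lambda)\in\cC\times\Lambda$, the vertex $v$ selects, among its candidates in the cell of $c$, one that minimizes $\lambda\cdot z$. If there is such a candidate, we denote it by $z_v^{c,\lambda}$ and call $v$ a {\em source} for $(c,\lambda)$.

In the {\em exploration step}, we run a $\xi$-exploration for every pair $(c,\lambda)$ that has a source. The weight of an edge $e$ is $\lambda\cdot\hw(e)$, and the offset of a source $r$ is $\lambda\cdot(z_r^{c,\lambda}-c)$. These numbers are positive multiples of $\eta\nu$ and are at most 8, so the input is legal. Each vertex $v$ of the resulting forest receives the label
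\begin{equation}
\label{eq:label}
z_{r_v}^{c,\lambda}+\hw(T_v)~.
\end{equation}
The set $Z_j(v)$ consists of the labels that $v$ received in this phase and that are at most $3\cdot\one$. In particular, $|Z_j(v)|\le|\cC|\cdot|\Lambda|$.

\begin{lemma}
\label{lm:track}
For every $s$-$v$ path $P$ of scale $B$, there are an index $k\le K$ and a label $z\in Z_k(v)$ with $z\le\hw(P)+\gamma\one$.
\end{lemma}

\begin{proof}
Partition $P$ as in Claim \ref{cl:segments}. Let $u_j$ and $v_j$ be the first and the last vertex of $S_j$, and let $x_j$ be the $\hw$-weight of the prefix of $P$ that ends at $v_j$. Put $v_0=s$ and $x_0=z_0=0$. By induction on $j$ we find labels $z_j\in Z_j(v_j)$, such that the vectors $y_j=z_j-x_j$ form a sequence as in Lemma \ref{lm:steer}. The label $z_k$ is then the required one.

Suppose that $z_0,\ldots,z_{j-1}$ have been found. Let $z'=z_{j-1}+\hw(e_{j-1})$ if $j>1$, and $z'=0$ if $j=1$. Then $z'$ is a candidate of $u_j$ in phase $j$, and
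\begin{equation}
\label{eq:zprime}
z'+\hw(S_j)=x_j+y_{j-1}~.
\end{equation}
By Lemma \ref{lm:steer} we have $y_{j-1}\le\gamma\one$. Hence $0\le z'\le3\cdot\one$, and $z'$ lies in the cell of some $c\in\cC$. Let $\lambda=\lambda(y_{j-1})$. The vertex $u_j$ is a source for $(c,\lambda)$, with offset at most $\lambda\cdot(z'-c)$. So $v_j$ receives a label in the exploration of $(c,\lambda)$. Let $z_j$ be this label, and set
\[
a_j=z'-c+\hw(S_j),\qquad b_j=z_j-c~.
\]
Both $z'-c$ and $\hw(S_j)$ lie in $[0,\delta]^d$, so $0\le a_j\le2\delta\one$. The label selected by the root of $v_j$ lies in the cell of $c$, so $b_j\ge0$ by (\ref{eq:label}). For the vertex $v_j$, the left-hand side of (\ref{eq:explore}) equals $\lambda\cdot b_j$. The minimum on its right-hand side is at most $\lambda\cdot a_j$, as witnessed by the source $u_j$ and the path $S_j$. Thus (\ref{eq:steer}) holds.

By (\ref{eq:zprime}), $y_{j-1}+b_j-a_j=z_j-x_j=y_j$. Applying Lemma \ref{lm:steer} once more gives $z_j\le x_j+\gamma\one\le3\cdot\one$, and so $z_j$ is indeed kept in $Z_j(v_j)$.
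\end{proof}

The output $Z(v)$ consists of the vectors $w(Q)$ stored with the labels of $v$, over all phases and all scales. By Lemma \ref{lm:track} and Claim \ref{cl:scale}, it is an $\eps$-Pareto set. We have proved the following theorem.

\begin{theorem}
\label{thm:reduction}
Let $G$ be a directed or undirected graph with a constant number $d$ of criteria, and let $s\in V$. The algorithm above computes $\eps$-Pareto sets of size $\tO(1)$ for all vertices in $O(1/\eps^2)$ phases. Each phase consists of an edge step, $O(\eps^{-(3d-1)}\log^dn)$ independent $\Theta(\eps)$-explorations in $G$, and the computation of the sums (\ref{eq:label}) in the resulting forests.
\end{theorem}

\subsection{PRAM Model}

An edge step handles $\tO(1)$ candidates per edge and computes minima, so it takes $\tO(m)$ work and $\tO(1)$ depth. For each exploration we add a new source vertex and invoke Theorem \ref{thm:sssp}. The sums (\ref{eq:label}) are computed by pointer jumping.

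To report walks we keep all the forests. Each label points to the exploration that produced it, and each selected candidate points to the label and the edge from which it was formed. Following these pointers expresses the walk of a label as a concatenation of at most $K$ forest paths and at most $K$ edges. The forest paths are listed by pointer jumping.

\begin{theorem}
\label{thm:pram}
In an undirected graph with a constant number of criteria, $\eps$-Pareto sets from a source to all vertices can be computed deterministically with $\tO(m)$ work and $\tO(1)$ depth. In particular, this holds for $(1+\eps,1+\eps)$-approximate single-source RSP. In a directed graph they can be computed whp with $\tO(m)$ work and $\tO(n^{1/2+o(1)})$ depth. In both cases, the walk of any given output vector can be listed with $\tO(n)$ work and $\tO(1)$ depth.
\end{theorem}

\subsection{CONGEST Model}

Here $G$ is a connected undirected network, and in each round a message of $O(\log n)$ bits can cross each edge. For the edge step, every vertex sends its $\tO(1)$ labels to its neighbors.

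For an exploration, every source $r$ simulates a new leaf, attached to $r$ by an edge of weight $o(r)$. This at most doubles the number of vertices, and increases the hop-diameter by at most 2. We apply item 2 of Theorem \ref{thm:sssp} with the new leaves as the set of sources.

The sums (\ref{eq:label}) are sums over ancestors in a forest that is a subgraph of the network. This is a standard primitive, which takes $\tO(\sqrt n+D)$ deterministic rounds; see the forest aggregation oracle in \cite[Section 2]{REGH22}. Running the $\tO(1)$ explorations one after another, we obtain the following.

\begin{theorem}
\label{thm:congest}
For a constant number of criteria, there is a deterministic CONGEST algorithm that runs for $\tO(\sqrt n+D)$ rounds, after which every vertex knows an $\eps$-Pareto set of its paths from the source.
\end{theorem}

\subsection{Streaming Model}

We keep all labels in memory. An edge step takes one pass, during which each vertex maintains its best candidate for every scale and every pair $(c,\lambda)$. The explorations use item 3 of Theorem \ref{thm:sssp}, with fresh randomness. The weight $\lambda\cdot\hw(e)$ is computed when $e$ is read. The at most $n$ edges of the added source are stored, and are appended to every pass. Each forest fits in memory, so the sums (\ref{eq:label}) need no further pass. A union bound over the $\tO(1)$ explorations gives the next theorem.

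\begin{theorem}
\label{thm:stream}
Given a stream of the edges of an undirected graph with a constant number of criteria, $\eps$-Pareto sets from a source to all vertices can be computed whp with $\tO(1)$ passes and $\tO(n)$ space.
\end{theorem}

\section{Pareto Hopsets}

Let $G$ be undirected, and keep the parameters (\ref{eq:params}). For every scale $B$ and every $\lambda\in\Lambda$, let $H_{B,\lambda}$ be the $(\beta_0,\xi)$-hopset of Theorem \ref{thm:en} for the scalar weights $\lambda\cdot\hw$. To each edge of $H_{B,\lambda}$ we associate a shortest path in $G$ between its endpoints under these weights. The scalar weight of this path is at most that of the hopset edge, because a hopset decreases no distance. We give the edge the vector $w$ of its associated path. Let $H$ be the union of all the sets $H_{B,\lambda}$, with parallel edges kept.

Consider a path $P$ of scale $B$, and partition it as in Claim \ref{cl:segments}. Set $y_0=0$, and treat $j=1,\ldots,k$ in this order. For $\lambda=\lambda(y_{j-1})$, replace $S_j$ by the path with at most $\beta_0$ edges that $G\cup H_{B,\lambda}$ provides between its endpoints. Expanding the hopset edges of this path gives a walk $Q_j$ in $G$ with
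\[
\lambda\cdot\hw(Q_j)\le(1+\xi)\,\lambda\cdot\hw(S_j)~.
\]
Set $a_j=\hw(S_j)$, $b_j=\hw(Q_j)$ and $y_j=y_{j-1}+b_j-a_j$. Then (\ref{eq:steer}) holds.

By Lemma \ref{lm:steer}, the walk $Q=Q_1e_1\cdots e_{k-1}Q_k$ satisfies $\hw(Q)=\hw(P)+y_k\le\hw(P)+\gamma\one$. By Claim \ref{cl:scale}, $w(Q)\le(1+\eps)\,w(P)$. Before the expansion, this is a walk in $G\cup H$ with the same vector $w(Q)$ and at most $K(\beta_0+1)$ edges. This proves the following theorem.

\begin{theorem}
\label{thm:hopset}
For every undirected $n$-vertex graph with a constant number $d$ of criteria, and every $3\le\kappa\le(\log n)/4$, there is a $(\beta,\eps)$-Pareto hopset with $O(\eps^{-(d-1)}n^{1+1/\kappa}\log^{d+1}n)$ edges and
\[
\beta=O\left(\frac{\log\kappa}{\eps}\right)^{\log\kappa+O(1)}~.
\]
\end{theorem}

\section{Length-Bounded Flows}
\label{sec:flow}

In this section $G$ is undirected, and has positive integer lengths $\ell(e)$ and capacities $u(e)$. These numbers and the bound $L$ are polynomially bounded. We assume that $1/\eps$ is an integer between 4 and $\polylog(n)$. The notation of Section \ref{sec:pareto} is no longer in force. Set
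\[
q=\eps^{-3},\qquad J=q^2+q~.
\]
Delete the edges longer than $L$, multiply all lengths by $q^2/L$, and subdivide every edge into $q^2$ edges of equal length and unchanged capacity. The $s$-$t$ paths of the new graph correspond to those of the old one that avoid the deleted edges. So from now on $L=q^2$, every edge has (fractional) length at most 1, and $G$ has $\tO(m)$ edges.

\subsection{The Layered Graph}

Fix a guess $F\ge1$ for the value of the flow. The undirected graph $\hG$ has a {\em node} $(v,j)$ for every $v\in V$ and $0\le j\le J$. For every edge $e$ of $G$, each layer $j$ contains a {\em horizontal} copy of $e$, with length $\ell(e)$ and capacity $u(e)/F$. In addition, $(v,j)$ and $(v,j+1)$ are joined by a {\em vertical} edge, with length 1 and capacity 1. Let $N=\tO(m)$ be the number of edges of $\hG$.

By a flow we now mean a flow $x$ in $\hG$ from $(s,0)$ to $(t,J)$. It is given by a signed number $x_f$ on every edge $f$, and its value is denoted $\val(x)$. Let $\cX$ be the convex set of flows that respect the capacities and have $0\le\val(x)\le1$. The {\em load} of an edge $e$ of $G$ is
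\[
\load_e(x)=\frac F{u(e)}\sum_{f\text{ a copy of }e}|x_f|~.
\]
For $x\in\cX$ it is at most $J+1$.

The {\em mass} of an edge $f$ of $\hG$ is $\alpha_f(x)=\ell(f)|x_f|/J$. For a node $z$, let $A_z(x)$ be the total mass of the horizontal edges at $z$, and $B_z(x)$ that of the vertical edges at $z$. Define
\[
\Psi(x)=\frac12\sum_z\max\{A_z(x),B_z(x)\}~.
\]
This function is convex and positively homogeneous. Between any two consecutive layers the vertical edges carry at least $\val(x)$ units, and therefore
\begin{equation}
\label{eq:psi}
\Psi(x)~\ge~\frac12\sum_zB_z(x)~\ge~\val(x)~.
\end{equation}
The next two lemmas show that near-equality in (\ref{eq:psi}) captures the length bound.

\begin{lemma}
\label{lm:lift}
If $F\le\OPT(L)$, then there is a flow $x^*\in\cX$ of value 1 and total mass at most 2, such that $\Psi(x^*)\le1+2/q$ and $\load_e(x^*)\le1$ for every $e$.
\end{lemma}

\begin{proof}
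Consider first a single $s$-$t$ path $P=(v_0,\ldots,v_k)$ with $\ell(P)\le q^2$. Let $\ell_i$ be the length of its $i$th edge, and put $\ell_0=\ell_{k+1}=0$. For $0\le i\le k+1$ let $t_i=\sum_{l<i}\ell_l+\ell_i/2$. Then $t_0=0$, $t_{k+1}=\ell(P)$, and
\[
t_{i+1}-t_i=(\ell_i+\ell_{i+1})/2\le1~.
\]
Choose $U$ uniformly from $[0,q)$, and let $j_i=\lfloor t_i+U\rfloor\le J$. We lift $P$ to a path in $\hG$. The lift crosses the $i$th edge in layer $j_i$, and at $v_i$ it climbs from layer $j_i$ to layer $j_{i+1}$. It also has an {\em initial climb} at $s$ from layer 0 to $j_0$, and a {\em final climb} at $t$ from $j_{k+1}$ to $J$. Let $x^P$ be the expectation of the unit flow along the lift. Each edge of $\hG$ is used in one direction only, so $|x^P_f|$ is the probability that $f$ is used.

Ignore for the moment the initial and final climbs. For each $j$ we have $\Pr[j_i=j]\le1/q$ and $\Pr[j_i\le j<j_{i+1}]\le(t_{i+1}-t_i)/q$. Hence at a node $z=(v_i,j)$ both $J\cdot A_z$ and $J\cdot B_z$ are at most $(\ell_i+\ell_{i+1})/q$. Both vanish unless $\lfloor t_i\rfloor\le j\le\lfloor t_i\rfloor+q+1$. So $J\cdot\Psi$ is at most
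\[
\frac12\sum_{i=0}^k\frac{q+2}{q}\,(\ell_i+\ell_{i+1})~=~(1+2/q)\,\ell(P)~.
\]
As $q$ is an integer, $\E[j_{k+1}-j_0]=\ell(P)$. Thus the initial and final climbs have $J-\ell(P)$ edges in expectation, and restoring them increases $J\cdot\Psi$ by at most this amount. We get $J\cdot\Psi(x^P)\le J+2\ell(P)/q$, and so $\Psi(x^P)\le1+2/q$. The vertical mass of $x^P$ is 1, and its horizontal mass is $\ell(P)/J\le1$.

Now take an optimal $L$-bounded flow, divide it by $\OPT(L)$ to get a distribution on paths, and let $x^*$ be the corresponding average of the flows $x^P$. The bounds on $\Psi$ and on the mass follow by convexity. A vertical edge carries at most 1 unit, and the copies of $e$ together carry at most $u(e)/\OPT(L)\le u(e)/F$.
\end{proof}

Let $x$ be any flow of value 1. Discard the edges with $x_f=0$, and orient the others along the flow. Add an entry arc into $(s,0)$ and an exit arc out of $(t,J)$, each with flow 1 and length 0. Let $T_z$ be the total flow into $z$, which equals the total flow out of $z$. The {\em walk of $x$} starts at $(s,0)$. At a node $z$ it takes an outgoing arc $f$ with probability $|x_f|/T_z$, and it stops when it takes the exit arc.

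We need three standard facts about this walk. First, the exit is reachable from every node that the walk can visit. Indeed, no flow leaves the set of nodes that cannot reach the exit, and so no flow enters it. Thus the number of steps has finite expectation. Second, the expected number of visits to a node $z$ is at most $T_z$. Indeed, by conservation, no arc other than the entry arc enters the set of nodes reachable from $(s,0)$, so on this set the numbers $T_z$ solve the linear system that determines the expected visits. Third, a given trajectory has probability $\prod|x_f|/\prod T_z$, where the products range over its arcs and its nodes, with multiplicity. This expression is invariant under reversal, so the reversed walk is distributed as the walk of the reversed flow.

\begin{lemma}
\label{lm:walk}
Let $x$ be a flow of value 1 with $\Psi(x)\le1+\psi\le2$. Let $\sH$ be the total length of the horizontal steps of the walk of $x$, divided by $J$. Then $\E[(\sH-1)^+]\le\psi+3/q$.
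\end{lemma}

\begin{proof}
Let $z_0,\ldots,z_k$ be the nodes of the walk. Let $\sV$ be the number of its vertical steps divided by $J$, and note that $\sV\ge1$. Write $A_z=A_z^{\rm out}+A_z^{\rm in}$ according to the orientation of the edges.

The step taken at a node $z$ adds $A_z^{\rm out}/T_z$ to $\sH$ in expectation. It adds a number in $[0,1/J]$, so its variance is at most $A_z^{\rm out}/(JT_z)$. Hence $\sH-\sum_iA^{\rm out}_{z_i}/T_{z_i}$ is the final value of a martingale that starts at 0, and its second moment is at most
\[
\E\left[\sum_i\frac{A^{\rm out}_{z_i}}{JT_{z_i}}\right]~\le~\frac1J\sum_zA_z^{\rm out}~=~\frac1{2J}\sum_zA_z~\le~\frac{\Psi(x)}J~\le~\frac2{q^2}~.
\]
By reversal, the same bound holds for $\sH-\sum_iA^{\rm in}_{z_i}/T_{z_i}$. Averaging the two, the variable $\bar\sH=\sum_iA_{z_i}/(2T_{z_i})$ satisfies $\E|\sH-\bar\sH|\le\sqrt2/q$. In the same way, $\bar\sV=\sum_iB_{z_i}/(2T_{z_i})$ satisfies $\E|\sV-\bar\sV|\le\sqrt2/q$. Moreover,
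\[
\E[\max\{\bar\sH,\bar\sV\}]~\le~\E\left[\sum_i\frac{\max\{A_{z_i},B_{z_i}\}}{2T_{z_i}}\right]~\le~\Psi(x)~\le~1+\psi~.
\]
Since $\sV\ge1$,
\[
1+(\sH-1)^+~\le~\max\{\sH,\sV\}~\le~\max\{\bar\sH,\bar\sV\}+|\sH-\bar\sH|+|\sV-\bar\sV|~.
\]
The lemma follows by taking expectations.
\end{proof}

\subsection{Minimizing the Potential}

Let $c(x)=\sum_fc_f|x_f|$, where the coefficients $c_f$ are nonnegative and polynomially bounded. Our next goal is to minimize approximately, over $x\in\cX$, the function
\[
\Gamma(x)=c(x)+\Psi(x)-2\val(x)~.
\]
We assume that the capacities of $\hG$ have a polynomially bounded common denominator. This will hold for all our guesses $F$.

The function $\Psi$ couples different edges. To separate them, define for a vector $\theta$ with one entry $\theta_z\in[0,1]$ per node
\[
\Psi_\theta(x)=\frac12\sum_z\bigl(\theta_zA_z(x)+(1-\theta_z)B_z(x)\bigr)~.
\]
Then $\Psi=\max_\theta\Psi_\theta$. We also use the regularizer
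\[
R(x)=\sum_fr(\alpha_f(x)),\qquad\text{where}\quad r(a)=(a+1/N)\ln(1+Na)~.
\]
We have $r(0)=0$, $r'(a)=1+\ln(1+Na)\ge1$, and $r''(a)=1/(a+1/N)$. So $R(x)$ is at least the total mass of $x$. If the total mass is at most 2, then $R(x)\le3\ln(1+2N)$. Set
\[
\mu=\frac1{2q\lceil3\ln(1+2N)\rceil},\qquad\tau=\frac{\mu^2}{28q},\qquad\zeta=\frac\tau{16q}~,
\]
all of which are at least $1/\polylog(n)$, and let
\[
\cL(x,\theta)=c(x)+\Psi_\theta(x)+\mu R(x)-2\val(x),\qquad\cD(\theta)=\min_{x\in\cX}\cL(x,\theta)~.
\]
The zero flow belongs to $\cX$, so $-2\le\cD(\theta)\le0$.

\begin{claim}
\label{cl:convex}
Given $\theta$, a flow $x\in\cX$ with $\cL(x,\theta)\le\cD(\theta)+\zeta$ can be found by $\tO(1)$ applications of Theorem \ref{thm:mcf} to a graph with $\tO(m)$ edges.
\end{claim}

\begin{proof}
We have $\cL(x,\theta)=g(x)-2\val(x)$, where $g(x)=\sum_fg_f(|x_f|)$ and $g_f(a)=k_fa+\mu\,r(s_fa)$. Here $k_f\ge0$ is polynomially bounded, and $s_f=\ell(f)/J\le1$. We replace each $g_f$ by a piecewise linear function, in the usual way.

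Let $\chi=\zeta/7$, which is the reciprocal of an integer. Let $Q=\poly(n)$ be a multiple of $1/\chi$ and of the common denominator of the capacities, such that $\chi Q$ exceeds both $N$ and the total capacity of $\hG$. For an edge $f$, set $a_0=0$, and let $a_{i+1}$ be the smallest multiple of $1/Q$ larger than $(1+\chi)a_i$, stopping at the capacity of $f$. This gives $\tO(1)$ intervals. Since $N/Q\le\chi$, we have $1+Ns_fa_{i+1}\le(1+\chi)(1+Ns_fa_i)$, and so
\[
g_f'(a_{i+1})~\le~g'_f(a_i)+\mu s_f\chi~\le~(1+\chi)\,g_f'(a_i)~.
\]
Replace $f$ by parallel edges, one for each interval. The $i$th of them has capacity $a_{i+1}-a_i$, and its cost is a multiple of $1/Q$ between $g'_f(a_{i+1})$ and $g'_f(a_{i+1})+2/Q$. Attach a new source to $(s,0)$ by an edge of capacity 1 and cost 0. After multiplication by $Q$, all capacities and costs are polynomially bounded integers.

Since $g_f$ is convex and increasing, a feasible flow in the new graph yields a flow $x\in\cX$ of the same value, with $g(x)$ at most its cost. Conversely, by filling the parallel edges in order, every $x\in\cX$ can be routed in the new graph at cost at most $(1+\chi)g(x)+2\chi$.

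Apply Theorem \ref{thm:mcf} with accuracy $\chi$ for each budget $b\in\{\chi,2\chi,\ldots,3\}$, and return the flow $x$ for which $b-2\val(x)$ is smallest. This quantity is an upper bound on $\cL(x,\theta)$. Let $x^\circ$ minimize $\cL(\cdot,\theta)$ over $\cX$. As $\cD(\theta)\le0$, we have $g(x^\circ)\le2$, so $x^\circ$ can be routed at cost at most $g(x^\circ)+4\chi$. One of the budgets lies between this number and $g(x^\circ)+5\chi$, and for that budget we get a flow of value at least $\val(x^\circ)-\chi$. Therefore $\cL(x,\theta)\le\cD(\theta)+7\chi$.
\end{proof}

\begin{lemma}
\label{lm:balance}
With $\tO(1)$ applications of Claim \ref{cl:convex} one can find a flow $x\in\cX$, such that $\Gamma(x)\le\Gamma(x^*)+1/q$ for every $x^*\in\cX$ of total mass at most 2.
\end{lemma}

\begin{proof}
Start with $\theta=0$, and repeat the following $16q/\tau+1$ times. Compute $x$ by Claim \ref{cl:convex}. Let $\bar\theta_z=1$ if $A_z(x)\ge B_z(x)$ and $\bar\theta_z=0$ otherwise, so that $\Psi_{\bar\theta}(x)=\Psi(x)$. Replace $\theta$ by $\theta'=\theta+\tau(\bar\theta-\theta)$. At the end, return the computed flow with the smallest value of $\Gamma$.

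We show that an iteration with $\Gamma(x)>\Gamma(x^*)+1/q$ increases $\cD$ by at least $\tau/(8q)$. Since $\cD$ stays in $[-2,0]$, this cannot happen in all iterations.

Let $x'$ minimize $\cL(\cdot,\theta')$ over $\cX$, and let $\Delta=\sum_f|\alpha_f(x)-\alpha_f(x')|$. Both $\cL(x,\theta)$ and $\cL(x',\theta')$ are at most 1. So $\mu R(x)$ and $\mu R(x')$ are at most 3, and each of the two flows has total mass at most $3/\mu$. The formula for $r''$ gives, for $a,a'\ge0$,
\[
r(a)+r(a')-2r\left(\frac{a+a'}2\right)~\ge~\frac{(a-a')^2}{4(a+a'+1/N)}~.
\]
Let $x''=(x+x')/2\in\cX$. The mass of each edge in $x''$ is at most the average of its masses in $x$ and $x'$, and $r$ is increasing. By the Cauchy-Schwarz inequality,
\[
R(x)+R(x')-2R(x'')~\ge~\frac{\Delta^2}{4(6/\mu+1)}~\ge~\frac{\mu\Delta^2}{28}~.
\]
The other terms of $\cL(\cdot,\theta)$ are convex. Using $\cL(x'',\theta)\ge\cD(\theta)$ and $\cL(x,\theta)\le\cD(\theta)+\zeta$, we conclude that
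\begin{equation}
\label{eq:strong}
\cL(x',\theta)~\ge~\cD(\theta)-\zeta+\mu^2\Delta^2/28~.
\end{equation}
Next, every edge has two endpoints and $|\bar\theta_z-\theta_z|\le1$. Hence
\begin{equation}
\label{eq:linear}
\cL(x',\theta')-\cL(x',\theta)~=~\frac\tau2\sum_z(\bar\theta_z-\theta_z)\bigl(A_z(x')-B_z(x')\bigr)~\ge~\tau\bigl(\Psi(x)-\Psi_\theta(x)\bigr)-\tau\Delta~.
\end{equation}
By the choice of $\mu$ we have $\cD(\theta)\le\cL(x^*,\theta)\le\Gamma(x^*)+1/(2q)$. Therefore
\begin{equation}
\label{eq:gap}
\Psi(x)-\Psi_\theta(x)~=~\Gamma(x)+\mu R(x)-\cL(x,\theta)~\ge~\Gamma(x)-\cD(\theta)-\zeta~\ge~\frac1{2q}-\zeta~.
\end{equation}
Add (\ref{eq:strong}) and (\ref{eq:linear}), and use (\ref{eq:gap}) together with $\mu^2\Delta^2/28-\tau\Delta\ge-7\tau^2/\mu^2$. As $\cL(x',\theta')=\cD(\theta')$, we get
\[
\cD(\theta')-\cD(\theta)~\ge~\frac\tau{2q}-2\zeta-\frac{7\tau^2}{\mu^2}~=~\frac\tau{2q}-\frac\tau{8q}-\frac\tau{4q}~=~\frac\tau{8q}~.\qedhere
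\]
\end{proof}

\subsection{Sharing the Capacities between the Layers}

So far each layer could use the full capacity of an edge. We remove this factor of $J+1$ by multiplicative weights \cite{PST95}. Give every edge $e$ of $G$ an initial weight 1, and perform $I=\lceil(J+1)\ln|E|/\eps^2\rceil$ rounds. In each round, let $\pi_e$ be the weights normalized to sum to 1, and apply Lemma \ref{lm:balance} with
\[
c(x)=\eps^2\sum_e\pi_e\load_e(x)~.
\]
Then multiply the weight of each edge $e$ by $1+\eps\cdot\load_e(x)/(J+1)$, where $x$ is the returned flow. Let $\bar x$ be the average of the $I$ returned flows, and let $\hat x=\bar x/\val(\bar x)$. We call the guess $F$ {\em successful} if $\val(\bar x)>0$ and
\begin{equation}
\label{eq:success}
\Psi(\hat x)\le1+3\eps^2,\qquad\load_e(\hat x)\le1+8\eps\quad\text{for all }e~.
\end{equation}
The algorithm can check these conditions directly.

\begin{lemma}
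\label{lm:mwu}
Every guess $F\le\OPT(L)$ is successful.
\end{lemma}

\begin{proof}
In every round, the flow $x^*$ of Lemma \ref{lm:lift} has $\Gamma(x^*)\le\eps^2+2/q-1$. So the returned flow $x$ satisfies
\[
\eps^2\sum_e\pi_e\load_e(x)+\bigl(\Psi(x)-\val(x)\bigr)+\bigl(1-\val(x)\bigr)~\le~\eps^2+3/q~=~\eps^2(1+3\eps)~.
\]
By (\ref{eq:psi}), all three terms on the left are nonnegative. Hence $\sum_e\pi_e\load_e(x)\le1+3\eps$, and each of the other two terms is at most $2\eps^2$. By convexity, $\val(\bar x)\ge1-2\eps^2$ and $\Psi(\bar x)\le\val(\bar x)+2\eps^2$. Thus $\Psi(\hat x)\le1+2\eps^2/(1-2\eps^2)\le1+3\eps^2$.

In each round the total weight grows by a factor of at most $\exp(\eps(1+3\eps)/(J+1))$. On the other hand, $1+\eps a\ge(1+\eps)^a$ for $a\in[0,1]$, and $\load_e$ is convex. So the final weight of $e$ is at least $(1+\eps)^{I\cdot\load_e(\bar x)/(J+1)}$. Comparing it with the final total weight, and using $\ln(1+\eps)\ge\eps/(1+\eps)$, we get
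\[
\load_e(\bar x)~\le~\frac{\eps(1+3\eps)+(J+1)\ln|E|/I}{\ln(1+\eps)}~\le~(1+4\eps)(1+\eps)~\le~1+6\eps~.
\]
Finally, $(1+6\eps)/(1-2\eps^2)\le1+8\eps$ for $\eps\le1/4$.
\end{proof}

We try in parallel all guesses $F=2^i(1+j\eps)$, with integers $i\ge0$ and $0\le j<1/\eps$, up to the total capacity of $G$. For each of them, the capacities $u(e)/F$ have the polynomially bounded common denominator $F/\eps$. If $\OPT(L)>0$ then $\OPT(L)\ge1$, and so some guess lies between $\OPT(L)/(1+\eps)$ and $\OPT(L)$. Hence, if no guess is successful, we may output the zero flow. Otherwise we take the largest successful guess $F$, and output its flow $\hat x$ together with the number
\[
\hat F~=~\frac F{1+8\eps}~\ge~(1-9\eps)\OPT(L)~.
\]

Let $P$ be the random $s$-$t$ path obtained by projecting the walk of $\hat x$ to $G$ and erasing loops. The walk traverses an edge $f$ at most $|\hat x_f|$ times in expectation. So by (\ref{eq:success}), every edge $e$ satisfies $\hat F\cdot\Pr[e\in P]\le u(e)$. By Lemma \ref{lm:walk}, $\E[(\sH-1)^+]\le3\eps^2+3\eps^3\le4\eps^2$. By Markov's inequality, with probability at least $1-4\eps$ we have $\sH\le1+\eps$, and then
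\[
\ell(P)~\le~(1+\eps)J~=~(1+\eps)(1+\eps^3)L~\le~(1+2\eps)L~.
\]

Altogether the algorithm applies Theorem \ref{thm:mcf} $\tO(1)$ times, to graphs with $\tO(m)$ edges and with accuracy $1/\polylog(n)$. All its other steps take $\tO(m)$ arithmetic operations and $\tO(1)$ depth. After rescaling $\eps$, we arrive at the following result.

\begin{theorem}
\label{thm:flow}
Let $G$ be an undirected graph with polynomially bounded positive integer lengths $\ell$ and capacities $u$, let $s\ne t$ be vertices, let $L$ be a length bound, and let $1/\polylog(n)\le\eps<1$. There is a randomized PRAM algorithm with $m^{1+o(1)}$ work and $n^{o(1)}$ depth that whp outputs a number $\hat F\ge(1-\eps)\OPT(L)$ and, unless $\hat F=0$, a Markov chain with $\tO(m)$ transitions. The trajectory of the chain determines a random $s$-$t$ path $P$ with
\[
\hat F\cdot\Pr[e\in P]\le u(e)\quad\text{for every edge }e,\qquad\Pr[\ell(P)\le(1+\eps)L]\ge1-\eps~.
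\]
In particular, sending $\hat F\cdot\Pr[P=P']$ units along every path $P'$ of length at most $(1+\eps)L$ gives a feasible flow of value at least $(1-2\eps)\OPT(L)$.
\end{theorem}

\end{document}
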